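\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sc}[1]{\mathscr C(#1)}
\newcommand{\CC}{\mathrm{C\!\!C}}
\newcommand{\cc}{\mathrm{c\!c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\vis}[1]{\lfloor #1\rfloor}
\newcommand{\Z}{\mathbb Z}

\title{Concurrent Strategies and Street Fibrations:\\
a Counterexample and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In concurrent games with symmetry, a weak strategy is a pre-strategy that
composition with copycat leaves unchanged up to weak equivalence. The main
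theorem of a recent paper by Paquet and Winskel states that the weak strategies
are exactly the pre-strategies inducing a Street fibration between Scott
categories. We show that one direction of this statement is false: there is a
Street fibration with eight events which is not a weak strategy.

We then give a short direct proof of the other direction and of two corrected
forms of the theorem. A pre-strategy induces a Street fibration if and only if
its unit map induces an equivalence of Scott categories. It is a weak strategy
if and only if, in addition, its pseudo-lifts can be chosen monotonically with
respect to inclusion. The same argument characterizes strong strategies.
Everything follows from one computation of the morphisms in a composite with
copycat.
\end{abstract}

\section{Introduction}

Concurrent games \cite{RW} use event structures to describe both the rules of a
game and the behaviour of a player. Adding symmetry \cite{ESS,CCW} lets the
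model treat different executions as interchangeable. The price is that the laws
of composition hold only up to equivalence, and it becomes harder to say for
which behaviours they hold at all.

In this paper we examine the answer proposed by Paquet and Winskel \cite{PW}. We
show that it needs a correction, and we prove the corrected statement directly
from the definition of composition.

\subsection{The problem of characterizing strategies}

Every pre-strategy $\sigma:S\to A$ has a unit map
$\lambda_\sigma:\sigma\to\cc_A\odot\sigma$ into its composite with copycat. It
is a \emph{weak strategy} when $\lambda_\sigma$ has an inverse up to symmetry.
The main theorem of \cite[\S6.4]{PW} asserts:
\begin{quote}
$(\ast)$\quad $\sigma$ is a weak strategy if and only if the functor
$\Sc\sigma:\Sc S\to\Sc A$ between Scott categories is a Street fibration.
\end{quote}
\textbf{The `if' direction of $(\ast)$ is false, so $(\ast)$ cannot be proved as
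stated.} A fibration supplies a lift for each configuration separately. An
inverse of $\lambda_\sigma$ is a function on events, so it needs lifts that
agree where configurations overlap, and these may not exist
(Theorem~\ref{thm:counter}). We prove instead:
\begin{itemize}
\item[(A)] $\Sc\sigma$ is a Street fibration if and only if
$\Sc{\lambda_\sigma}$ is an equivalence of categories
(Theorem~\ref{thm:local}).
\item[(B)] $\sigma$ is a weak strategy if and only if $\Sc\sigma$ is a Street
fibration with a monotone cleavage (Theorem~\ref{thm:main}).
\end{itemize}
Statement (A) keeps the right-hand side of $(\ast)$ and corrects the left; (B)
does the reverse. Both hold for all games and pre-strategies, and both contain
the `only if' direction of $(\ast)$.

\subsection{Copycat and the comprehensive factorization}

Without symmetry, strategies were characterized by Rideau and Winskel \cite{RW}
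and identified with discrete fibrations by Winskel \cite{W13}. The detailed
account in \cite{CCRW} describes the configurations of a composite with copycat
through their minimal witnesses, and we borrow that device. The Scott category
and copycat with symmetry are due to Castellan, Clairambault and Winskel
\cite{CCW}. The idea of using Street fibrations, and the `only if' direction of
$(\ast)$, belong to \cite{PW}.

The argument of \cite{PW} saturates a pre-strategy, collapses it using stable
families and Zorn's lemma, and then applies the main theorem of \cite{CCW}. We
use none of these steps, and take only the basic constructions of the model from
earlier work. Our observation is that the configurations of $\cc_A\odot\sigma$
over $y$ are, up to symmetry, the connected components of the comma category
$y\downarrow\Sc\sigma$. So composition with copycat computes the comprehensive
factorization of $\Sc\sigma$ in the sense of Street and Walters \cite{SW}. Their
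construction guides the proof, though we do not need their theorem.

\subsection{Summary of contributions and outline of the paper}

Our contributions are the counterexample and Theorems~\ref{thm:local}
and~\ref{thm:main}. The latter also characterizes strong strategies in
fibrational terms, a problem raised in the conclusion of \cite{PW}. We recall
Scott categories and fibrations in \S\ref{sec:scott}, and unfold composition
with copycat in \S\ref{sec:games}. The counterexample is in
\S\ref{sec:counter}. The characterizations are proved in \S\ref{sec:char},
where we also show that $(\ast)$ does hold for sequential games.

\section*{Preliminaries on event structures}

An \emph{event structure} is a partially ordered set in which each event has
finitely many predecessors, with a family of finite \emph{consistent} sets. This
family contains the empty set and the singletons, and is closed under subsets
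and under down-closure $X\mapsto[X]$. A \emph{configuration} is a consistent
down-closed set. A \emph{map} $f:E\to D$ is a function that sends each
configuration injectively onto a configuration. Maps reflect the order within a
configuration, since $fe\le fe'$ implies $fe\in f[e']$.

Maps can be built by \emph{gluing}. Suppose each configuration $x$ of $E$ is
given a bijection $f_x$ onto a configuration of $D$, and that $f_x\subseteq
f_{x'}$ whenever $x\subseteq x'$. Then $e\mapsto f_{[e]}(e)$ is a map, and it
restricts to $f_x$ on $x$.

All our event structures carry a family of bijections between configurations,
called \emph{symmetries} and written $\theta:x\cong y$. The family contains the
identities and is closed under composition, inverse and restriction to
sub-configurations. Moreover a symmetry defined on $x$ extends to any
configuration $x'\supseteq x$. By the restriction axiom, symmetries are order
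isomorphisms. Maps are required to \emph{preserve symmetry}: if $\theta$ is a
symmetry, so is $f\theta:fe\mapsto f(\theta e)$. We write $f\sim g$ if, for
every configuration $x$, the bijection $fx\to gx$ given by $fe\mapsto ge$ is a
symmetry.

An event structure \emph{with polarity} has each event marked positive or
negative, and its symmetries and maps respect the marking. We write
$x\subseteq^+y$ or $x\subseteq^-y$ for an inclusion that adds only positive or
only negative events.

\section{The Scott category and Street fibrations}\label{sec:scott}

\begin{definition}[\cite{CCW}]
The \emph{Scott category} $\Sc E$ has the configurations of $E$ as objects. A
morphism $h:y\to x$ is a partial injection of the form
\[
 y\;\supseteq^-\;w\;\cong\;u\;\subseteq^+\;x ,
\]
and morphisms compose as partial functions.
\end{definition}

Thus $h$ is a symmetry whose domain contains the positive events of $y$ and
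whose image contains the negative events of $x$. The isomorphisms of $\Sc E$ are
the symmetries.

A map $f:E\to D$ induces a functor $\Sc f$, which transports a morphism along
the bijections $x\to fx$. This functor is therefore \emph{faithful} and
\emph{reflects isomorphisms}. If $f\sim g$, the symmetries $fx\cong gx$ form a
natural isomorphism $\Sc f\cong\Sc g$. We say that $k:fx\to fx'$ \emph{lifts to}
$x\to x'$ if $k=fm$ for some morphism $m:x\to x'$, necessarily unique. By
faithfulness, the usual fibrational notions \cite{Street} take the following
form.

\begin{definition}
Let $\sigma:S\to A$ be a map. A morphism $m:x'\to x''$ of $\Sc S$ is
\emph{cartesian} if, for all $x$ and all $k:\sigma x\to\sigma x'$,
\[
 \sigma m\circ k\text{ lifts to }x\to x''
 \quad\Longrightarrow\quad k\text{ lifts to }x\to x'.
\]
A \emph{pseudo-lift} of $h:y\to\sigma x$ at $x$ is a configuration $z$ of $S$
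with a symmetry $\gamma:y\cong\sigma z$ such that $h\gamma^{-1}$ lifts to
$z\to x$. It is \emph{cartesian} if that lift is. The functor $\Sc\sigma$ is a
\emph{Street fibration} if every $h$ has a cartesian pseudo-lift at every such
$x$, and a \emph{Grothendieck fibration} if moreover $\gamma$ can always be
taken to be an identity.
\end{definition}

\begin{lemma}\label{lem:street}
$\Sc\sigma$ is a Street fibration if and only if all pseudo-lifts exist and
every morphism of $\Sc S$ is cartesian.
\end{lemma}
\begin{proof}
(If) Immediate. (Only if) Given $m:x'\to x''$, take a cartesian pseudo-lift of
$\sigma m$ at $x''$, that is, a cartesian $c:z\to x''$ with
$\sigma c\circ\gamma=\sigma m$. Then $\gamma$ lifts to some $v:x'\to z$, which
is an isomorphism because $\gamma$ is. By faithfulness $m=cv$, so $m$ is
cartesian.
\end{proof}

\section{Games, strategies and composition with copycat}\label{sec:games}

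\subsection{Pre-strategies and strategies}

A \emph{game} is an event structure $A$ with symmetry and polarity, and a
\emph{pre-strategy} on it is a map $\sigma:S\to A$. A map of pre-strategies from
$\sigma$ to $\tau:T\to A$ is a map $f:S\to T$ with $\tau f\sim\sigma$; it is
\emph{strict} if $\tau f=\sigma$. It is a \emph{weak equivalence} if there is a
map of pre-strategies $g:T\to S$ with $gf\sim\id$ and $fg\sim\id$. It is a
\emph{strong equivalence} if this holds with $f$ and $g$ strict.

We recall copycat $\cc_A:\CC_A\to A^\perp\parallel A$ from \cite{CCW}. Its
configurations correspond to the morphisms $k:y\to z$ of $\Sc A$, with a copy of
$z$ on the left and a copy of $y$ on the right. The causal order is generated by
the orders of $y$ and $z$ and by one \emph{link} for each $a\in\dom k$:
\begin{equation}\label{eq:links}
 k(a)<a\ \text{ if $a$ is positive in $A$},\qquad
 a<k(a)\ \text{ if $a$ is negative in $A$}.
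\end{equation}
Inclusion of configurations is componentwise. A symmetry from $k:y\to z$ to
$k':y'\to z'$ is a pair $\beta:y\cong y'$, $\alpha:z\cong z'$ with
$k'\beta=\alpha k$.

The \emph{interaction} of $\sigma$ with copycat is the pseudo-pullback $J$ of
$\sigma\parallel A$ and $\cc_A$ \cite[\S\S2.1, 5.2]{PW}. A configuration of $J$
consists of
\begin{equation}\label{eq:J}
 x\in\Sc S,\quad y\in\Sc A,\quad k:y'\to z,\quad
 \alpha:\sigma x\cong z,\quad \beta:y\cong y',
\end{equation}
such that the orders of $S\parallel A$ and $\CC_A$ together generate a partial
order on $y\sqcup x$. Inclusion is componentwise, and the symmetries are the
bijections that are symmetries in both $S\parallel A$ and $\CC_A$.

The events in $y$ are \emph{visible}. The composite $\cc_A\odot\sigma$ is the
restriction of $J$ to visible events, mapped to $A$ by reading off $y$. Its
symmetries are the bijections that extend to symmetries between the
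down-closures in $J$. The strict map
$\lambda_\sigma:\sigma\to\cc_A\odot\sigma$ sends $x$ to the visible part of the
configuration \eqref{eq:J} in which $y=\sigma x$ and $k,\alpha,\beta$ are
identities.

\begin{definition}[{\cite[\S\S5.4, 6]{PW}}]
A pre-strategy $\sigma$ on $A$ is a \emph{weak strategy} if $\lambda_\sigma$ is
a weak equivalence, and a \emph{strong strategy} if $\lambda_\sigma$ is a strong
equivalence.
\end{definition}

\subsection{States}

Fix $\sigma:S\to A$. The symmetries $\alpha$ and $\beta$ in \eqref{eq:J} are
redundant, and we now remove them.

\begin{definition}
A \emph{state} is a triple $q=(y,h,x)$, where $x\in\Sc S$ and
$h:y\to\sigma x$ is a morphism of $\Sc A$. Identifying $\sigma x$ with $x$, we
also view $h$ as a partial injection from $y$ to $x$.
\begin{itemize}
\item The \emph{order} of $q$ on $y\sqcup x$ is generated by the order of $A$ on
$y$, the order of $S$ on $x$, and the links \eqref{eq:links} for $h$.
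\item We write $q\subseteq q'$ if $y\subseteq y'$, $h\subseteq h'$ and
$x\subseteq x'$.
\item A \emph{symmetry} $q\cong q'$ is a pair $\beta:y\cong y'$,
$\xi:x\cong x'$ with $h'\beta=\sigma\xi\circ h$.
\end{itemize}
\end{definition}

The order of a state has no cycles. To see this, list $x$ in an order compatible
with $S$. Insert each $a\in\dom h$ just after $h(a)$ if $a$ is positive, and
just before $h(a)$ if it is negative. Append $y\setminus\dom h$ in an order
compatible with $A$. The list respects the order of $y$, because $\dom h$ is
down-closed and $\sigma$ reflects the order. It plainly respects the other
generators.

\begin{lemma}\label{lem:normal}
The states, with the structure above, are the configurations of a substructure
$I$ of $J$. After restriction to visible events, the inclusion $I\to J$ is a
strong equivalence through which $\lambda_\sigma$ factors.
\end{lemma}
\begin{proof}
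Let $I$ consist of the events on whose down-closure $\alpha$ and $\beta$ are
identities. Given data \eqref{eq:J}, put $h=\alpha^{-1}k\beta$. Symmetries are
order isomorphisms and $\sigma$ reflects the order, so the order generated on
$y\sqcup x$ is that of the state $(y,h,x)$. As it has no cycles, the
configurations of $I$ are exactly the states.

Replacing $(k,\alpha,\beta)$ by $(h,\id,\id)$ preserves inclusions, and the
identity of $y\sqcup x$ is a symmetry between a configuration and its
replacement. Gluing gives a retraction $r:J\to I$ with $r\sim\id_J$; in
particular $I$ inherits a symmetry from $J$. Both $r$ and the inclusion leave
$x$, $y$ and the order unchanged. They therefore restrict to a strong
equivalence on visible events. By its definition, $\lambda_\sigma$ lands in $I$.
\end{proof}

We may therefore replace $\cc_A\odot\sigma$ by the visible part $\tau:T\to A$ of
$I$, and $\lambda_\sigma$ by the resulting map $\lambda:S\to T$, which satisfies
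$\tau\lambda=\sigma$.

The states contained in $q=(y,h,x)$ are the down-closed subsets of
$y\sqcup x$, with $h$ restricted to them. The only links from $x$ to $y$ end at
positive events. Hence the down-closure of the visible part of $q$ is
\begin{equation}\label{eq:vis}
 \vis q=\bigl(y,\;h\cap(y\times x_0),\;x_0\bigr),
 \qquad x_0=[h(y^+)]\subseteq x,
\end{equation}
where $y^+$ is the set of positive events of $y$ and $x_0$ is a down-closure in
$S$.

We identify each configuration of $T$ with its down-closure in $I$. The
configurations of $T$ are then the states $t$ with $t=\vis t$, ordered by
inclusion of states, and $\tau$ takes the first component. The symmetries of $T$
are the visible parts $\beta$ of the symmetries $(\beta,\xi)$ between such
states. The operation $\vis-$ preserves inclusions and symmetries. Finally,
\[
 \lambda x=\vis{\bar x},\qquad\text{where }\bar x=(\sigma x,\id,x).
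\]

\section{A Street fibration which is not a strategy}\label{sec:counter}

Let $A$ have events $\Z/4$ and let $S$ have events $\Z/8$. In both, all events
are negative, there are no causal dependencies, and the configurations are
\[
 \emptyset,\qquad\{i\},\qquad\{i,i+1\}.
\]
So $A$ offers Opponent two independent binary choices, between $0$ and $2$ and
between $1$ and $3$. The only symmetries of $A$ are identities. The symmetries
of $S$ are the restrictions of the two automorphisms $i\mapsto i$ and
$i\mapsto i+4$; these form a group, so the axioms hold. Let $\sigma:S\to A$ be
reduction modulo $4$. It is a map, and sends every symmetry to an identity.

\begin{theorem}\label{thm:counter}
The functor $\Sc\sigma$ is a Grothendieck fibration, hence a Street fibration,
but $\sigma$ is not a weak strategy.
\end{theorem}
\begin{proof}
In $\Sc A$ there is one morphism $y\to y'$ if $y\supseteq y'$, and none
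otherwise. Every nonempty configuration of $A$ is the image of exactly two
configurations of $S$, which are exchanged by $i\mapsto i+4$. If
$\sigma x\supseteq\sigma x'$, the part of $x$ over $\sigma x'$ is thus symmetric
to $x'$, which gives a morphism $x\to x'$. So $\Sc\sigma$ is full, faithful and
surjective on objects. Any such functor is a Grothendieck fibration.

Since $A$ has no positive events, no visible event of the interaction has a
cause. By \eqref{eq:vis}, the configurations of $T$ are the states
$(y,\emptyset,\emptyset)$. Thus $T=A$, $\tau=\id$ and $\lambda=\sigma$.

Suppose $g:A\to S$ is a map of pre-strategies. Then $\sigma g\sim\id$, which
means $\sigma g=\id$ because $A$ has only identity symmetries. The set
$\{g(i),g(i+1)\}$ is a configuration, so $g(i+1)=g(i)\pm1$, and reduction
modulo $4$ forces the sign $+$. Going round $\Z/4$ gives $g(0)=g(0)+4$ in
$\Z/8$, which is false. So there is no map of pre-strategies from
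$\cc_A\odot\sigma$ to $\sigma$ at all.
\end{proof}

The underlying figure is the connected double cover of a square. It is familiar
as the bundle diagram of the Popescu--Rohrlich box, a standard example of local
sections without a global section \cite{ABKLM}.

\begin{remark}
The faulty step in \cite{PW} is in the last lemma of Appendix~B.2. A section of
$S\to\mathit{collapse}(S)$ is built there by Zorn's lemma, one event at a time,
but the extended function need not preserve consistency. In our example the
collapse is $A$. The partial section $0,1,2\mapsto0,1,2$ cannot be extended: the
image of $3$ must be $3$ to be consistent with $2$, and $7$ to be consistent
with $0$.

Our $\sigma$ is also innocent, pseudo-receptive and saturated in the sense of
\cite[\S6.1]{PW}. It therefore refutes the collapse theorem of
\cite[\S6.2]{PW} and the characterization of strong strategies in
\cite[\S6.3]{PW} as well. It is not receptive, so the sufficient conditions of
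\cite{CCW} are not affected.
\end{remark}

Asking for a stronger kind of fibration would not repair $(\ast)$.

\begin{corollary}\label{cor:noprop}
There is a strong strategy $\sigma':S'\to A$ such that $\Sc{S'}$ and $\Sc S$ are
isomorphic categories over $\Sc A$. Hence no isomorphism-invariant property of
the functor $\Sc\sigma$ characterizes weak strategies, or strong ones.
\end{corollary}
\begin{proof}
Let $S'$ have negative events $\Z/4\times\{0,1\}$ and configurations
$y\times\{j\}$ for $y\in\Sc A$. Its symmetries are the restrictions of the
identity and of the exchange of the two copies, and $\sigma'$ is the projection.
As above, $\Sc{\sigma'}$ is full and faithful, with one object over $\emptyset$
and two over every other configuration. So $\Sc{S'}\cong\Sc S$ over $\Sc A$.
Again the composite with copycat is $A$ and the unit is $\sigma'$. This time
$i\mapsto(i,0)$ is a strict inverse up to symmetry.
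\end{proof}

\section{Characterizations of Street fibrations and of strategies}
\label{sec:char}

We return to an arbitrary pre-strategy $\sigma:S\to A$. We first compute the
morphisms of $\Sc T$, and then read off the two characterizations.

\subsection{The Scott category of a composite with copycat}

For a state $q=(y,h,x)$ and a morphism $k:y_0\to y$ of $\Sc A$, put
$q\cdot k=(y_0,hk,x)$. Let $\approx$ be the least equivalence relation on states
such that
\begin{equation}\label{eq:gen}
 (y,h,x)\;\approx\;(y,\sigma m\circ h,x')
 \qquad\text{for every }m:x\to x'\text{ in }\Sc S .
\end{equation}
Its classes are the connected components of the comma categories
$y\downarrow\Sc\sigma$. Clearly $q\approx q'$ implies
$q\cdot k\approx q'\cdot k$.

\begin{lemma}\label{lem:components}
Let $q=(y,h,x)$ and $q'=(y,h',x')$ be states with the same first component.
\begin{enumerate}
\item[(a)] If $q\subseteq q'$ then $q\approx q'$. In particular
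$\vis q\approx q$.
\item[(b)] If $q\approx q'$ then $\id_y$ lifts to a symmetry
$\vis q\cong\vis{q'}$ of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For every configuration $z$ with $x\subseteq z\subseteq x'$, the set
$y\sqcup z$ is down-closed in $q'$, so it is a state. We may therefore assume
$x'=x\cup\{s\}$. If $s$ is negative, then $h$ is $h'$ followed by the morphism
$x'\supseteq^-x$. If $s$ is positive, it is not in the image of $h'$, since $h$
already sends $y^+$ into $x$. Then $h'$ is $h$ followed by the morphism
$x\subseteq^+x'$. Both cases are instances of \eqref{eq:gen}.

(b) It suffices to treat $h'=\sigma m\circ h$ with $m:x\to x'$. The domain of
$m$ is a configuration containing the positive events of $x$, so it contains
$[h(y^+)]$. Being an order isomorphism between configurations, $m$ restricts to
a symmetry $\xi:[h(y^+)]\cong[h'(y^+)]$. By \eqref{eq:vis}, $(\id_y,\xi)$ is a
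symmetry $\vis q\cong\vis{q'}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $q=(y,h,x)$ and $q'=(y',h',x')$ be states, and let $k:y\to y'$ be a morphism
of $\Sc A$. Then
\[
 k\text{ lifts to }\vis q\to\vis{q'}\text{ in }\Sc T
 \quad\Longleftrightarrow\quad q\approx q'\cdot k .
\]
\end{proposition}
\begin{proof}
(If) Write $k$ as $y\supseteq^-w\cong u\subseteq^+y'$. Let
$q_u=(u,h'|_u,x')$ and $q_w=(w,h'k,x')$. Then
$q'\cdot k\supseteq q_w\cong q_u\subseteq q'$, where the symmetry is $k$ on $w$
and the identity on $x'$. Taking visible parts gives a morphism
\[
 \vis{q'\cdot k}\;\supseteq^-\;\vis{q_w}\;\cong\;\vis{q_u}
 \;\subseteq^+\;\vis{q'}
\]
over $k$. Precompose it with the symmetry $\vis q\cong\vis{q'\cdot k}$ of
Lemma~\ref{lem:components}(b).

(Only if) By Lemma~\ref{lem:components}(a) we may assume $q=\vis q$ and
$q'=\vis{q'}$. We show that $q\approx q'\cdot\tau n$ for every morphism
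$n:q\to q'$ of $\Sc T$. This property is stable under composition, so there are
three cases.
\begin{itemize}
\item If $n$ is $q\subseteq^+q'$, then
$q\subseteq(y,h'|_y,x')=q'\cdot\tau n$.
\item If $n$ is $q\supseteq^-q'$, then
$q\supseteq(y,h',x')=q'\cdot\tau n$.
\item If $n$ comes from a symmetry $(\beta,\xi)$, then
$q'\cdot\tau n=(y,h'\beta,x')=(y,\sigma\xi\circ h,x')$.
\end{itemize}
Lemma~\ref{lem:components}(a) settles the first two, and the third is an
instance of \eqref{eq:gen}.
\end{proof}

\subsection{A characterization of Street fibrations}

The two conditions of Lemma~\ref{lem:street} now become fullness and essential
surjectivity of $\Sc\lambda$.

\begin{lemma}\label{lem:full}
$\Sc\lambda$ is full if and only if every morphism of $\Sc S$ is cartesian.
\end{lemma}
\begin{proof}
For $x\in\Sc S$, let $L_x$ be the set of states $(\sigma x,k,x')$ such that $k$
lifts to $x\to x'$. It contains $\bar x$, and by \eqref{eq:gen} it is contained
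in the $\approx$-class of $\bar x$. By Proposition~\ref{prop:key}, that class
consists of the states $(\sigma x,k,x')$ such that $k$ lifts to
$\lambda x\to\lambda x'$. As $\Sc\tau$ is faithful, $\Sc\lambda$ is full exactly
when every $L_x$ is closed under $\approx$.

Consider a generating pair
$(\sigma x,k,x')\approx(\sigma x,\sigma m\circ k,x'')$. If the left state is in
$L_x$ then so is the right one. The converse implication, for all $x$ and $k$,
is the definition of $m$ being cartesian.
\end{proof}

\begin{lemma}\label{lem:dict}
Suppose $\Sc\lambda$ is full. Let $q=(y,h,x)$ be a state and
$\gamma:y\cong\sigma z$ a symmetry. Then $(z,\gamma)$ is a pseudo-lift of $h$ at
$x$ if and only if $\gamma$ lifts to a symmetry $\vis q\cong\lambda z$.
\end{lemma}
\begin{proof}
By fullness, $h\gamma^{-1}$ lifts to $z\to x$ if and only if it lifts to
$\lambda z\to\lambda x$. By Proposition~\ref{prop:key}, this means
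$\bar z\approx\bar x\cdot h\gamma^{-1}=q\cdot\gamma^{-1}$. By the same
proposition, that holds if and only if $\gamma^{-1}$ lifts to
$\lambda z\to\vis q$. Such a lift is a symmetry, since $\Sc\tau$ reflects
isomorphisms.
\end{proof}

\begin{theorem}[Street fibrations and the unit law]\label{thm:local}
For every pre-strategy $\sigma:S\to A$, the functor $\Sc\sigma$ is a Street
fibration if and only if $\Sc{\lambda_\sigma}$ is an equivalence of categories.
In particular, every weak strategy induces a Street fibration.
\end{theorem}
\begin{proof}
The functor $\Sc\lambda$ is always faithful. By Lemma~\ref{lem:full}, it is full
if and only if all morphisms of $\Sc S$ are cartesian. In that case, by
Lemma~\ref{lem:dict}, all pseudo-lifts exist if and only if every configuration
$\vis q$ of $T$ is isomorphic to some $\lambda z$. Now apply
Lemma~\ref{lem:street}. For the last claim, a weak equivalence induces an
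equivalence of Scott categories.
\end{proof}

\subsection{A characterization of weak and strong strategies}

By Corollary~\ref{cor:noprop}, the condition missing from $(\ast)$ has to use
structure that the abstract functor $\Sc\sigma$ forgets. That structure is the
inclusion order.

\begin{definition}
A \emph{cleavage} of $\Sc\sigma$ chooses, for each state $q=(y,h,x)$, a
pseudo-lift $(z_q,\gamma_q)$ of $h$ at $x$. It is \emph{monotone} if
$q\subseteq q'$ implies $z_q\subseteq z_{q'}$ and
$\gamma_q\subseteq\gamma_{q'}$. It is \emph{strict} if every $\gamma_q$ is an
identity.
\end{definition}

This condition refers only to $\sigma$, and not to copycat or composition. It is
in the spirit of fibrations internal to a bicategory \cite{Street}, where the
choice of lifts must itself be a morphism.

\begin{theorem}[Strategies as monotonically cloven fibrations]\label{thm:main}
A pre-strategy $\sigma:S\to A$ is a weak strategy if and only if $\Sc\sigma$ is
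a Street fibration with a monotone cleavage. It is a strong strategy if and only
if $\Sc\sigma$ is a Grothendieck fibration with a strict monotone cleavage.
\end{theorem}
\begin{proof}
(Only if) Let $g:T\to S$ be an inverse of $\lambda$ up to symmetry. By
Theorem~\ref{thm:local}, $\Sc\sigma$ is a Street fibration and $\Sc\lambda$ is
full. For a state $q$ put $z_q=g\vis q$. Let $\gamma_q$ be the image under
$\tau$ of the symmetry $\vis q\cong\lambda g\vis q$, so that
$\gamma_q(\tau e)=\sigma g(e)$. By Lemma~\ref{lem:dict} this is a cleavage. It
is monotone because $\vis-$ preserves inclusions. If $g$ is strict then so is
the cleavage, and $\Sc\sigma$ is a Grothendieck fibration by
Lemma~\ref{lem:street}.

(If) For each configuration $t=(y,h,x)$ of $T$ consider the bijection
\[
 t\xrightarrow{\ \tau\ }y\xrightarrow{\ \gamma_t\ }\sigma z_t
 \xrightarrow{\ \sigma^{-1}\ }z_t .
\]
By monotonicity these glue to a map $g:T\to S$ of the underlying event
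structures, which preserves polarity. By Theorem~\ref{thm:local}, $\Sc\lambda$
is full. The bijection
\[
 \varphi_t:t\to\lambda g\,t,\qquad e\mapsto\lambda g(e),
\]
lies over $\gamma_t$, so it is a symmetry by Lemma~\ref{lem:dict}.

Fullness also shows that a bijection $\xi$ between configurations of $S$ is a
symmetry as soon as $\lambda\xi$ is. We use this twice. First, if
$\theta:t\cong t'$ then
$\lambda g\theta=\varphi_{t'}\,\theta\,\varphi_t^{-1}$ is a symmetry, so $g$
preserves symmetry. Second, $\lambda$ sends the bijection $s\mapsto g\lambda(s)$
on $x$ to $\varphi_{\lambda x}$, so $g\lambda\sim\id$. The $\varphi_t$ also give
$\lambda g\sim\id$, and hence $\sigma g=\tau\lambda g\sim\tau$. Thus $\lambda$
is a weak equivalence. If the cleavage is strict then $\sigma g=\tau$, and
$\lambda$ is a strong equivalence.
\end{proof}

In the absence of concurrency, lifts can safely be chosen one event at a time.

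\begin{corollary}
If every configuration of $A$ is totally ordered, then $(\ast)$ holds as stated
for all pre-strategies on $A$.
\end{corollary}
\begin{proof}
Let $\Sc\sigma$ be a Street fibration, so that $\Sc\lambda$ is an equivalence.
By Lemma~\ref{lem:dict} and Theorem~\ref{thm:main}, it suffices to choose
symmetries $\varphi_t:t\cong\lambda z_t$ for $t\in\Sc T$ such that $z_t$ and
$\varphi_t$ grow with $t$. Maps reflect the order, so all configurations of $S$
and $T$ are chains. We use induction on the size of $t$, starting from
$z_\emptyset=\emptyset$.

Choose any symmetry $\varphi:t\cong\lambda z$. Let $t_0$ and $z_0$ be $t$ and
$z$ without their greatest events. Then $\varphi$ restricts to
$\varphi_0:t_0\cong\lambda z_0$. By fullness,
$\varphi_{t_0}\varphi_0^{-1}=\lambda\xi$ for a symmetry $\xi:z_0\cong z_{t_0}$.
Extend $\xi$ to a symmetry $\xi':z\cong z_t$, which defines $z_t$, and put
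$\varphi_t=\lambda\xi'\circ\varphi$. This extends $\varphi_{t_0}$, and every
proper sub-configuration of $t$ lies in $t_0$.
\end{proof}

\section{Conclusion}

The Street fibration condition expresses exactly the unit law for copycat at the
level of Scott categories. The unit law at the level of event structures needs,
in addition, a monotone choice of lifts, and this can fail already for two
independent binary choices by Opponent.

Uses of $(\ast)$ that only pass from a strategy to a fibration remain valid,
such as the assignment of a profunctor to a strategy in \cite[\S7]{PW}. Uses in
the other direction require a monotone cleavage. An alternative suggested by
Theorem~\ref{thm:local} is to formally invert the maps that induce equivalences
of Scott categories. We have not studied how those maps behave under composition
of strategies.

\end{document}
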